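\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Rplus}{\bR_{>0}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\intP}{\mathcal{P}^{\circ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\rightleftharpoons}

\begin{document}

\title{A short proof of permanence\\ for strongly endotactic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of M.~Gopalkrishnan,
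E.~Miller, and A.~Shiu that strongly endotactic reaction networks are
permanent.  The theorem is proved at full strength: complexes are real
vectors, rates vary arbitrarily in compact intervals, and invariant
polyhedra may be unbounded.  The key idea is that, after division by
the largest monomial, every reaction contributes at most a constant to
the derivative of the free energy, while the least contribution tends
to $-\infty$.  The first fact follows from Farkas' lemma and the second
from one orthogonal projection.  An explicit list of inequalities then
defines a compact, convex, forward-invariant absorbing set.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Since the work of Horn and Jackson~\cite{HJ}, a central question about
mass-action systems has been which networks keep all concentrations
away from zero and infinity.  For complex-balanced systems this
question amounts to the Global Attractor Conjecture.  Craciun, Nazarov,
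and Pantea~\cite{CNP} conjectured that eventual uniform bounds, or
\emph{permanence}, hold for all endotactic networks.  Gopalkrishnan,
Miller, and Shiu proved the following case~\cite[Theorem~1.1]{GMS}.

\begin{theorem}\label{t:main}
If a reaction network is strongly endotactic, then it is permanent.
\end{theorem}

They deduced the Global Attractor Conjecture for strongly endotactic
complex-balanced systems, and permanence for weakly reversible networks
with one linkage class.  Our purpose is to prove Theorem~\ref{t:main}
simply.  The argument gives a slightly stronger statement, whose terms
are defined in Section~\ref{s:crnt}.

\begin{theorem}\label{t:convex}
Fix a strongly endotactic network, a tempering, and an invariant
polyhedron with relative interior~$\intP$.
\begin{enumerate}
\item Each compact subset of $\intP$ lies in a compact, convex,
forward-invariant subset of~$\intP$.
\item One such set is entered by every trajectory defined on a ray.
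\end{enumerate}
\end{theorem}

As in~\cite{GMS}, we write the derivative of the free energy as a sum
over reactions.  The original proof matches each positive term with a
negative term that dominates it, using a theory of jets to find the
match.  We need no matching, because after normalization the positive
terms are \emph{bounded} (Lemma~\ref{l:upper}).  It is then enough to
find one very negative term (Lemma~\ref{l:lower}), and for this there is
no need to compare rates of divergence.  The resulting estimate
(Proposition~\ref{p:drift}) tolerates a bounded error in the gradient.
It therefore also applies to sums over subsets of the species, and no
projected networks are needed.

Section~\ref{s:example} shows the idea in an example,
Section~\ref{s:crnt} gives the definitions, and Section~\ref{s:earlier}
discusses earlier work and what we take from it.  The proof occupies
Sections~\ref{s:birch}--\ref{s:results}.  Beyond calculus and linear
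algebra, it uses only Farkas' lemma.  Section~\ref{s:ex} describes the
reach of the method.

\section{An illustrative example}\label{s:example}

The reversed Lotka--Volterra network studied in~\cite[\S2]{GMS} is
\[
  2X\to X,\qquad 0\to Y,\qquad 2Y\to X+Y.
\]
Its reactants $2X$, $0$, $2Y$ span a triangle, and each reaction runs
halfway along an edge.  Let $\mu$ be the largest of the monomials
$x_1^2$, $1$, $x_2^2$, and write them as $\mu e^{-d_1}$, $\mu e^{-d_2}$,
$\mu e^{-d_3}$.  The numbers $d_i$ are nonnegative and one of them is
zero.  For rates $k_1,k_2,k_3$, the free energy
$g(x)=\sum_i(x_i\log x_i-x_i)$ satisfies
\[
  \frac{2}{\mu}\,\frac{dg}{dt}
  =k_1e^{-d_1}(d_1-d_2)+k_2e^{-d_2}(d_2-d_3)+k_3e^{-d_3}(d_3-d_1).
\]
Each term is bounded above, since $de^{-d}\le1$.  Where the sum is
nonnegative, each term is thus bounded below as well.  Going around the
triangle from a vanishing $d_i$ then bounds $d_1,d_2,d_3$, and hence
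$\log x$.  So $g$ decreases whenever $\|\log x\|$ is large.

For large $M$ the set $\{g\le M\}$ is therefore forward-invariant, but
it reaches the axes.  To repair this, we cut off the corner at the
origin along a level curve of~$g$.  In what remains, $x_2$ is bounded
away from $0$ and $\infty$ whenever $x_1$ is small enough.  There the
vector $(\log x_1,0)$ is within a bounded distance of $\log x$, and the
same calculation shows that $x_1\log x_1-x_1$ decreases.  We may thus
cut off a thin strip along each axis, which leaves a compact
forward-invariant subset of~$\Rplus^2$.

\section{Reaction network theory}\label{s:crnt}

The definitions here are those of~\cite[\S\S3--4]{GMS}, in lighter
notation.  Norms are Euclidean, $\log$ acts coordinatewise,
$x^y=e^{\ip{\log x}{y}}$, and $w_L$ is the orthogonal projection of a
vector $w$ to a subspace~$L$.

\subsection{Strongly endotactic networks}

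\begin{definition}
A \emph{reaction network} on $n$ species is given by a finite set $\RR$
of \emph{reactions} $r=(y_r\to y_r')$, with $y_r,y_r'\in\bR^n$.  The
set of \emph{reactants} is $\YY=\{y_r\mid r\in\RR\}$.  The
\emph{reaction vectors} $v_r=y_r'-y_r$ span the \emph{stoichiometric
subspace}~$H$.  The \emph{depth} of $y\in\YY$ with respect to
$w\in\bR^n$ is
\[
  d_w(y)=\max_{z\in\YY}\ip{w}{z-y}\ \ge\ 0,
\]
and $y$ is \emph{$w$-maximal} if $d_w(y)=0$.
\end{definition}

We assume $n\ge1$ and $\RR\neq\emptyset$, as otherwise there is nothing
to prove.

\begin{definition}
A network is \emph{endotactic} if for every $w$, the reactions that
maximize $\ip{w}{y_r}$ subject to $\ip{w}{v_r}\ne0$ all have
$\ip{w}{v_r}<0$.  In particular, an endotactic network satisfies:
\begin{itemize}
\item[(E1)] if $y_r$ is $w$-maximal, then $\ip{w}{v_r}\le0$.
\end{itemize}
An endotactic network is \emph{strongly endotactic} if in addition:
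\begin{itemize}
\item[(E2)] if $w_H\neq0$, then $\ip{w}{v_r}<0$ for some reaction $r$
whose reactant is $w$-maximal.
\end{itemize}
\end{definition}

\subsection{Mass-action differential inclusions}

\begin{definition}
A \emph{tempering} assigns a nonempty compact interval
$\kappa(r)\subset\Rplus$ to each reaction; we write
$\kappa=\prod_r\kappa(r)$.  An \emph{invariant polyhedron} is a set
$\PP=(p+H)\cap\bR^n_{\ge0}$ with $p\in\Rplus^n$.  Its relative interior
is $\intP=(p+H)\cap\Rplus^n$.  Put
\[
  f(x,k)=\sum_{r\in\RR}k_r\,x^{y_r}v_r
  \qquad\text{for }x\in\intP\text{ and }k\in\kappa.
\]
A \emph{trajectory} is a differentiable curve $x\colon J\to\intP$, on an
interval $J\subseteq\bR_{\ge0}$ containing its left endpoint, such that
$\dot x(t)\in\{f(x(t),k)\mid k\in\kappa\}$ for all $t\in J$.  It is
\emph{defined on a ray} if $J$ is unbounded.  A subset of $\intP$ is
\emph{forward-invariant} if no trajectory leaves it after visiting it.
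\end{definition}

No regularity is assumed of the rates as functions of time.

\begin{definition}
A network is \emph{permanent} if for every tempering and every invariant
polyhedron,
\begin{enumerate}
\item each trajectory lies in a compact subset of $\Rplus^n$
(\emph{persistence}), and
\item a single compact subset of $\Rplus^n$ eventually contains each
trajectory defined on a ray.
\end{enumerate}
\end{definition}

In Sections~\ref{s:birch}--\ref{s:results} we fix a strongly endotactic
network, a tempering~$\kappa$, and an invariant polyhedron~$\PP$.

\section{Earlier work on persistence and permanence}\label{s:earlier}

Anderson~\cite{Anderson} proved the Global Attractor Conjecture for one
linkage class by sorting monomials into tiers along sequences.  The
proof of Theorem~\ref{t:main} in~\cite{GMS} develops this approach.  It
combines two extensions of Birch's theorem, the theory of jets, and a
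projection theorem from a separate paper~\cite{Proj}.  Agazzi, Dembo,
and Eckmann~\cite{ADE} obtained related Lyapunov estimates, for use in
large deviations, by an analysis over the faces of a polytope of
complexes.  Anderson, Cappelletti, Kim, and Nguyen~\cite{ACKN} gave a
streamlined proof of permanence, stated for constant rates and
nonnegative integer complexes.  It goes through a characterization of
strongly endotactic networks by tiers, and it again uses projected
networks.  Boros and Hofbauer~\cite{BH} gave an elementary proof for
weakly reversible networks with one linkage class.  Their main estimate
follows a directed path from the largest monomial to the smallest, and a
strongly endotactic network need not have such a path.

For general weakly reversible networks, Craciun~\cite{Craciun}
approaches persistence through toric differential inclusions.  Two
recent preprints of OpenAI~\cite{OA1,OA2} prove persistence and
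permanence for weakly reversible networks with constant rates, with a
convex absorbing set.  That theorem neither contains nor follows from
Theorem~\ref{t:main}.  It rests on an approximation lemma for minima of
affine functions, proved by a nested induction and a gluing argument,
which we do not need.

Several of our ingredients are borrowed.  The free energy is that of
Horn and Jackson~\cite{HJ}, and Lemma~\ref{l:birch} is classical.  Pulls
were defined, without normalization, in~\cite[\S6.3]{GMS}.  Separating
bounded from unbounded ratios of monomials along a subsequence, and
absorbing bounded factors into the rates, are devices used
in~\cite{Anderson}.  Condition (E1) is read as a statement about the
convex hull of the reactants in~\cite[Remark~3.13]{GMS}, and Farkas'
lemma is used in the study of endotactic networks in~\cite{ABCJ}.  Our
closest model is~\cite{BH}.  For one linkage class,
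\cite[Lemma~5.2]{BH}, which builds on~\cite{Deng,Boros}, splits the
normalized derivative into a part bounded above and a very negative
part.  Also, \cite[\S6]{BH} removes neighborhoods of the faces of $\PP$
in turn, along level sets of partial free energies.

What we believe to be new is the pair of Lemmas~\ref{l:upper}
and~\ref{l:lower}, whose short proofs give such a splitting for every
strongly endotactic network, and the truncation in
Section~\ref{sub:pers}, which turns the removal of faces into a list of
convex constraints.

\section{A form of Birch's theorem}\label{s:birch}

The map $x\mapsto(\log x)_H$ is known to be a homeomorphism from $\intP$
to~$H$; see \cite[Lemma~4B]{HJ} and \cite[Lemma~5.3]{BH}.  We need only
that it is proper, which can be checked directly.

\begin{lemma}\label{l:birch}
If $x\in\intP$ and $\|\log x\|\to\infty$, then
$\|(\log x)_H\|\to\infty$.
\end{lemma}
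\begin{proof}
We show that $\log x$ is bounded on the set of $x\in\intP$ with
$\|(\log x)_H\|\le c$.  Fix $p\in\intP$ and put $c'=c+\|\log p\|$.
Since $x-p\in H$,
\[
  \sum_i|x_i-p_i|\,\bigl|\log(x_i/p_i)\bigr|
  =\ip{\log x-\log p}{x-p}\le c'\|x-p\|\le c'\sum_i|x_i-p_i|.
\]
Thus $\sum_i\psi_i(x_i)\le0$, where
$\psi_i(s)=|s-p_i|\,(|\log(s/p_i)|-c')$.  Each $\psi_i$ is continuous
and tends to $+\infty$ at both ends of $\Rplus$, so it is bounded below.
Hence each $\psi_i(x_i)$ is bounded above, which confines $x_i$ to a
compact subset of~$\Rplus$.
\end{proof}

\section{Pulls}\label{s:pulls}

This section contains the only uses of the strongly endotactic
hypothesis: one lemma for (E1) and one for~(E2).

\begin{definition}
The \emph{normalized pull} of a reaction $r$ at $w\in\bR^n$ is
\[
  \pi_r(w)=e^{-d_w(y_r)}\ip{w}{v_r}.
\]
\end{definition}

Farkas' lemma~\cite[\S1.4]{Ziegler} states that a vector $v$ is a
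nonnegative combination of vectors $z_1,\dots,z_m$ provided that
$\ip{w}{v}\le0$ for every $w$ satisfying
$\ip{w}{z_1}\le0,\dots,\ip{w}{z_m}\le0$.

\begin{lemma}\label{l:upper}
There is a constant $C\ge0$ such that $\pi_r(w)\le C$ for all $r$
and~$w$.
\end{lemma}
\begin{proof}
By (E1), $\ip{w}{v_r}\le0$ whenever $\ip{w}{z-y_r}\le0$ for all
$z\in\YY$.  Farkas' lemma gives $v_r=\sum_{z\in\YY}c_{rz}(z-y_r)$ with
$c_{rz}\ge0$.  With $C=\max_r\sum_zc_{rz}$, it follows that
$\ip{w}{v_r}\le C\,d_w(y_r)$ for every~$w$.  Now use $de^{-d}\le1$.
\end{proof}

\begin{lemma}\label{l:lower}
If $\|w_H\|\to\infty$, then $\min_r\pi_r(w)\to-\infty$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $w(j)$ with $\|w(j)_H\|\to\infty$ along
which all normalized pulls are bounded below.  Pass to a subsequence on
which each $\ip{w(j)}{v_r}$ has a limit in $[-\infty,\infty]$.  Let $L$
be the span of those $v_r$ for which the limit is finite.  Then $w(j)_L$
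is bounded, because its inner products with a spanning set of $L$ are
bounded.

Put $u(j)=w(j)-w(j)_L$.  For large $j$ we have $u(j)_H\ne0$, so (E2)
gives a reaction $r$ with
\[
  d_{u(j)}(y_r)=0\qquad\text{and}\qquad\ip{u(j)}{v_r}<0.
\]
Pass to a subsequence on which $r$ is constant.  Since $w(j)-u(j)$ is
bounded, both $d_{w(j)}(y_r)$ and $\ip{w(j)}{v_r}$ are bounded above.
But $v_r\notin L$, because $u(j)$ is orthogonal to $L$ and not to~$v_r$.
So the limit of $\ip{w(j)}{v_r}$ is infinite, and it must be $-\infty$.
Hence $\pi_r(w(j))\to-\infty$, a contradiction.
\end{proof}

\section{Lyapunov-like functions}\label{s:lyap}

The next result says that a function decreases along trajectories
wherever $\log x$ is large and the gradient is within a bounded distance
of $\log x$.  The case $B=0$ recovers \cite[Theorem~7.5]{GMS}.

\begin{proposition}\label{p:drift}
For each $B\ge0$ there is $\rho(B)>0$ such that
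\[
  \ip{w}{f(x,k)}<0
\]
for all $x\in\intP$, $k\in\kappa$, and $w\in\bR^n$ with
$\|\log x\|\ge\rho(B)$ and $\|w-\log x\|\le B$.
\end{proposition}
\begin{proof}
By the definition of the normalized pull,
\[
  \ip{w}{f(x,k)}
  =\Bigl(\max_{z\in\YY}e^{\ip{w}{z}}\Bigr)\sum_{r\in\RR}a_r\pi_r(w),
  \qquad\text{where }a_r=k_re^{\ip{\log x-w}{y_r}}.
\]
The numbers $a_r$ lie in an interval $[a,b]\subset\Rplus$ that depends
only on $B$, $\kappa$, and~$\YY$.  By Lemma~\ref{l:upper} each summand
is at most $bC$, so the sum is negative once
$\min_r\pi_r(w)<-bC|\RR|/a$.  Since $\|w_H\|\ge\|(\log x)_H\|-B$,
Lemmas~\ref{l:birch} and~\ref{l:lower} show that this holds when
$\|\log x\|$ is large enough.
\end{proof}

\section{Main results: invariant sets and permanence}\label{s:results}

Forward invariance will always be checked by the following
\emph{barrier principle}.  If $\psi$ is differentiable on $[t_0,t_1]$,
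if $\psi(t_0)\le c$, and if $\psi'<0$ wherever $\psi>c$, then
$\psi(t_1)\le c$.  Indeed, otherwise the mean value theorem would fail
between $t_1$ and the last time at which $\psi\le c$.

\subsection{Boundedness}\label{sub:bdd}

The free energy $g(x)=\sum_i(x_i\log x_i-x_i)$ is convex on $\Rplus^n$,
with gradient $\log x$.  Each summand is at least $-1$ and tends to
$\infty$ with $x_i$, so the sublevel sets of $g$ are bounded.  By
Proposition~\ref{p:drift}, the derivative of $g$ along trajectories is
negative outside the compact set
\[
  K_0=\{x\in\intP\mid\|\log x\|\le\rho(0)\}.
\]
Fix a nonempty compact set $K\subseteq\intP$, and let $M$ be the maximum
of $g$ on $K\cup K_0$.  Then
\[
  \Omega_{n+1}=\{x\in\intP\mid g(x)\le M\}
\]
is bounded and convex, contains $K$, and is forward-invariant by the
barrier principle.  Let $A$ be an upper bound for all coordinates
on~$\Omega_{n+1}$.

\subsection{Persistence}\label{sub:pers}

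For $s>0$ and $I\subseteq\{1,\dots,n\}$, define
\[
  \phi(s)=\begin{cases}s-s\log s&\text{if }s\le1,\\
                       1&\text{if }s\ge1,\end{cases}
  \qquad\qquad
  h_I(x)=\sum_{i\in I}\phi(x_i).
\]
The function $\phi$ is positive, concave, and continuously
differentiable, and it tends to $0$ as $s\to0$.  For $s\le1$ it
satisfies $\phi(s)\ge s$ and $\phi'(s)=-\log s$.

\begin{proof}[Proof of Theorem~\ref{t:convex}, part~1]
Put $\eps_{n+1}=1$.  For $m=n,n-1,\dots,1$ in turn, we choose $\eps_m>0$
so that the convex set
\[
  \Omega_m=\{x\in\Omega_{m+1}\mid h_I(x)\ge\eps_m
  \text{ for all }I\text{ with }|I|=m\}
\]
contains $K$ and is forward-invariant.  Given $\eps_{m+1}$, first take
$B\ge0$ such that $|\log s|\le B/\sqrt n$ for all $s\in(0,A]$ with
$\phi(s)\ge\eps_{m+1}/2$.  Then set
\[
  \eps_m=\min\Bigl\{\frac{\eps_{m+1}}2,\ \ e^{-\rho(B)},\ \
  \min_{x\in K,\ 1\le i\le n}\phi(x_i)\Bigr\}.
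\]
The last entry ensures that $K\subseteq\Omega_m$.

Suppose that $x\in\Omega_{m+1}$, $|I|=m$, and $h_I(x)<\eps_m$.  Let
$w=-\nabla h_I(x)$.
\begin{itemize}
\item If $i\in I$, then $\phi(x_i)<\eps_m<1$, so $x_i<1$.  Hence
$w_i=\log x_i$ and $x_i\le\phi(x_i)<e^{-\rho(B)}$.
\item If $i\notin I$, which requires $m<n$, then $w_i=0$ and
\[
  \phi(x_i)=h_{I\cup\{i\}}(x)-h_I(x)\ge\eps_{m+1}-\eps_m
  \ge\eps_{m+1}/2.
\]
Hence $|\log x_i|\le B/\sqrt n$.
\end{itemize}
Thus $\|\log x\|\ge\rho(B)$ and $\|w-\log x\|\le B$.  By
Proposition~\ref{p:drift}, the derivative of $-h_I$ along any trajectory
is negative at~$x$.  A trajectory that visits $\Omega_m$ stays in
$\Omega_{m+1}$, so the barrier principle, applied to each $-h_I$, keeps
it in~$\Omega_m$.  This completes the induction.

On $\Omega_1$, every coordinate satisfies $x_i\le A$ and
$\phi(x_i)\ge\eps_1$.  So $\Omega_1$ is a closed subset of a compact box
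in $\Rplus^n$, and it is the required set.
\end{proof}

\subsection{Permanence}

\begin{proof}[Proof of Theorem~\ref{t:convex}, part~2]
By part~1, $K_0$ lies in a compact, convex, forward-invariant set
$\Omega\subseteq\intP$.  It suffices to show that every trajectory
defined on a ray meets~$K_0$.  Suppose one does not.  By part~1 applied
to its initial point, it lies in a compact set $\Omega'\subseteq\intP$.
The continuous function $\ip{\log x}{f(x,k)}$ is negative on the compact
set
\[
  \{x\in\Omega'\mid\|\log x\|\ge\rho(0)\}\times\kappa
\]
by Proposition~\ref{p:drift}, so it is at most some $-\delta<0$ there.
Hence $\frac{d}{dt}g(x(t))\le-\delta$ for all $t$, which contradicts
$g\ge-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part~1 of Theorem~\ref{t:convex}, applied to the initial point of a
trajectory, gives persistence.  The set in part~2 eventually contains
every trajectory defined on a ray.
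\end{proof}

\subsection{Positive steady states}

The next statement is obtained in~\cite[\S8.4]{GMS} from a theorem of
Srzednicki, because no invariant ball was available there.  With a
convex invariant set, Brouwer's theorem suffices.

\begin{corollary}
For each constant rate vector $k\in\kappa$, the vector field
$f(\cdot,k)$ has a zero in~$\intP$.
\end{corollary}
\begin{proof}
Let $\Omega\subseteq\intP$ be nonempty, compact, convex, and
forward-invariant.  Solutions of $\dot x=f(x,k)$ that start in $\Omega$
exist for all positive time.  By Brouwer's theorem, the time-$1/j$ map
has a fixed point in $\Omega$ for each integer $j\ge1$.  The field
$f(\cdot,k)$ has time average zero on the corresponding closed orbit,
whose diameter is $O(1/j)$.  It therefore vanishes at any subsequential
limit of these fixed points.
\end{proof}

\section{Examples and limitations}\label{s:ex}

\begin{example}
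The network
\[
  2X\lra Y,\qquad 2Y\lra Z,\qquad 2Z\lra X
\]
is strongly endotactic~\cite[\S9.1]{GMS}.  It has three linkage classes,
so the largest and smallest monomials need not be joined by a path, as
they were in Section~\ref{s:example}.  In Lemma~\ref{l:lower}, the
subspace $L$ takes the place of the path.  The absorbing set is cut out
by $g\le M$ and the seven inequalities $h_I\ge\eps_{|I|}$.
\end{example}

\begin{remark}
Lemmas~\ref{l:upper} and~\ref{l:lower} together characterize strongly
endotactic networks.  In any network, $\pi_r(tw)=t\ip{w}{v_r}$ for $t>0$
if $y_r$ is $w$-maximal, and otherwise $\pi_r(tw)\to0$ as $t\to\infty$.
So the conclusion of Lemma~\ref{l:upper} forces (E1), and that of
Lemma~\ref{l:lower} forces (E2).  These two conditions imply that the
network is endotactic.  The conjecture of~\cite{CNP} for all endotactic
networks is therefore beyond this argument.
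\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ADE}
A.~Agazzi, A.~Dembo, and J.-P.~Eckmann, \emph{On the geometry of
chemical reaction networks: Lyapunov function and large deviations},
J. Stat. Phys. \textbf{172} (2018), 321--352.

\bibitem{Anderson}
D.~F.~Anderson, \emph{A proof of the global attractor conjecture in the
single linkage class case}, SIAM J. Appl. Math. \textbf{71} (2011),
1487--1508.

\bibitem{ABCJ}
D.~F.~Anderson, J.~D.~Brunner, G.~Craciun, and M.~D.~Johnston, \emph{On
classes of reaction networks and their associated polynomial dynamical
systems}, 2020, arXiv:2004.06576.

\bibitem{ACKN}
D.~F.~Anderson, D.~Cappelletti, J.~Kim, and T.~D.~Nguyen, \emph{Tier
structure of strongly endotactic reaction networks}, Stochastic Process.
Appl. \textbf{130} (2020), 7218--7259.

\bibitem{Boros}
B.~Boros, \emph{Existence of positive steady states for weakly
reversible mass-action systems}, SIAM J. Math. Anal. \textbf{51} (2019),
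435--449.

\bibitem{BH}
B.~Boros and J.~Hofbauer, \emph{Permanence of weakly reversible
mass-action systems with a single linkage class}, SIAM J. Appl. Dyn.
Syst. \textbf{19} (2020), 352--365; arXiv:1903.03071.

\bibitem{Craciun}
G.~Craciun, \emph{Toric differential inclusions and a proof of the
global attractor conjecture}, preprint, 2015, revised 2026,
arXiv:1501.02860.

\bibitem{CNP}
G.~Craciun, F.~Nazarov, and C.~Pantea, \emph{Persistence and permanence
of mass-action and power-law dynamical systems}, SIAM J. Appl. Math.
\textbf{73} (2013), 305--329.

\bibitem{Deng}
J.~Deng, M.~Feinberg, C.~Jones, and A.~Nachman, \emph{On the steady
states of weakly reversible chemical reaction networks}, preprint, 2011,
arXiv:1111.2386.

\bibitem{GMS}
M.~Gopalkrishnan, E.~Miller, and A.~Shiu, \emph{A geometric approach to
the Global Attractor Conjecture}, SIAM J. Appl. Dyn. Syst. \textbf{13}
(2014), 758--797; arXiv:1305.5303.

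\bibitem{Proj}
M.~Gopalkrishnan, E.~Miller, and A.~Shiu, \emph{A projection argument
for differential inclusions, with applications to persistence of
mass-action kinetics}, SIGMA \textbf{9} (2013), 025.

\bibitem{HJ}
F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch.
Ration. Mech. Anal. \textbf{47} (1972), 81--116.

\bibitem{OA1}
OpenAI, \emph{Boundedness and persistence of weakly reversible
mass-action systems}, preprint, 25 September 2026,
\url{https://github.com/openai/math}.

\bibitem{OA2}
OpenAI, \emph{Uniform permanence in weakly reversible mass-action
systems}, preprint, 5 October 2026,
\url{https://github.com/openai/math}.

\bibitem{Ziegler}
G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
Mathematics 152, Springer, New York, 1995.

\end{thebibliography}
\end{document}
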